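# Optimal strong approximation of random walk local time by a Brownian sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csáki, Csörgő, Földes and Révész approximated the centered local time $\xi(k,n)-\xi(0,n)$ of simple random walk by a time-changed Gaussian field, with error $O(k^{5/4}n^{1/8+5\varepsilon/8})$ for $k\le n^{1/6-\varepsilon}$. We obtain the error $O(k\log n)$, simultaneously for all $k\ge1$. When the field is run at an independent Brownian local time, we obtain $O(K\log n)$ on any prescribed window $1\le k\le K$. Both orders are optimal.

## 1. Known and new results

Let $S$ be simple symmetric random walk started at $0$, with return times $0=\rho_0<\rho_1<\cdots$ to $0$. Put
$$\xi(k,n)=\#\{1\le i\le n:S_i=k\},\qquad \Delta(k,n)=\xi(k,n)-\xi(0,n).$$
For a Brownian sheet $W$ and an independent Brownian motion $W^*$, put
$$G(k,t)=W(k,t)+W(k-1,t)-W^*(t),\qquad k\ge1.$$
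Then $G(k,\cdot)/\sqrt{4k-2}$ is a standard Brownian motion. We write $\eta$ for a Brownian local time at zero. By Lévy's theorem, it has the law of a Brownian running maximum.

### Previous results

Theorem 1.1 of Csáki, Csörgő, Földes and Révész [1] gives a coupling in which, almost surely and uniformly in $1\le k\le n^{1/6-\varepsilon}$,
$$\Delta(k,n)=G(k,\xi(0,n))+O(k^{5/4}n^{1/8+5\varepsilon/8}).\tag{1}$$
Their Theorem 1.3 gives a coupling with $\eta$ independent of $G$ in which, in the same range and for some small $\delta>0$,
$$\Delta(k,n)=G(k,\eta(n))+O\big(k^{5/4}n^{1/8+5\varepsilon/8}+kn^{1/6+\varepsilon/4}+k^{1/2}n^{1/4-\delta}\big),\tag{2}$$
and $\xi(0,n)-\eta(n)=O(n^{1/2-\delta})$. Their Theorem 1.2 is the same statement with a copy of $\xi(0,\cdot)$ in place of $\eta$.

For fixed $k$, the error $O(n^{1/4-\delta})$ goes back to [2]; see also the survey [3]. I know of no later improvement of (1) or (2). Logarithmic rates are known for regenerative processes whose cycle lengths have exponential moments [4, 5]. Those results do not apply here, since $E\rho_1=\infty$.

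### New results

Write $Y\prec y$ if for every $p>0$ there is a constant $C_p$, depending only on $p$, such that
$$P(|Y|>C_p\,y)\le C_p\,n^{-p}$$
for all $n\ge2$ and all values of the other parameters in the stated ranges. By Borel–Cantelli, such a bound implies an almost sure $O(\cdot)$ bound.

**Theorem 1.** There is a coupling of $S$ and $G$ such that
$$\sup_{k\ge1}\frac1k\max_{m\le n}\big|\Delta(k,m)-G(k,\xi(0,m))\big|\prec\log n.$$
In particular, (1) holds with error $O(k\log n)$, uniformly in all $k\ge1$.

This error is smaller than the typical size $k^{1/2}n^{1/4}$ of the main term whenever $k=o(n^{1/2}/\log^2n)$. Up to logarithms, that is the whole range of the walk.

**Theorem 2.** For every integer $K\ge1$ there is a coupling of $S$, $G$ and $\eta$, with $\eta$ independent of $G$, such that for all $n\ge K$,
$$\max_{1\le k\le K}\max_{m\le n}|\Delta(k,m)-G(k,\eta(m))|\prec K\log n,$$
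$$\max_{m\le n}|\xi(0,m)-\eta(m)|\prec K^{1/2}n^{1/4}(\log n)^{3/4}+K\log n.$$
The constants do not depend on $K$. In particular, for finitely many levels, (2) holds with error $O(\log n)$.

**Theorem 3 (optimality).** For $0<\varepsilon<1/2$ there is $c>0$ with the following property. Let $1\le k=k_n\le n^{1/2-\varepsilon}$. Let $\ell$ be either $\xi(0,\cdot)$ or a Brownian local time independent of $G$. Then for arbitrary couplings, which may depend on $n$,
$$P\Big(\max_{m\le n}|\Delta(k,m)-G(k,\ell(m))|\le ck\log n\Big)\longrightarrow0.$$

The coupling in Theorem 2 depends on $K$. The next result gives one independent clock for all levels.

**Theorem 4.** For $0<\gamma<1$ there is a coupling with $\eta$ independent of $G$ such that, almost surely and uniformly in $1\le k\le n$,
$$\Delta(k,n)-G(k,\eta(n))=O\big((n^{\gamma/2}+k^{(1+\gamma)/(2\gamma)})\log^Cn\big),$$
and $\xi(0,n)-\eta(n)=O(n^{(1+\gamma)/4}\log^Cn)$. Here $C$ is an absolute constant.

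For $\gamma=1/3$ the error is $O((n^{1/6}+k^2)\log^Cn)$. This is of smaller order than the error in (2) throughout the range of (2). I do not claim that the exponents in Theorem 4 are optimal.

We also obtain a coupling with $\xi(0,n)=\eta(n)+O(\log n)$. It shows that Theorems 2 and 4 hold with a copy of $\xi(0,\cdot)$, independent of $G$, in place of $\eta$ (Corollary 9).

## 2. Standard tools

The letters $c,C$ denote positive constants that may change from line to line. Bounds $Y_i\prec y_i$ hold simultaneously for polynomially many $i$, so they may be summed. Replacing $n$ by a power of $n$ changes $\log n$ only by a constant factor. Couplings with a common marginal are joined using regular conditional distributions.

**KMT theorem** [6]. Let $\Sigma_j$ be the partial sums of centered i.i.d. variables with variance $\sigma^2$ and a moment generating function finite near $0$. They can be coupled with a Brownian motion $B$ so that
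$$\max_{j\le n}|\Sigma_j-B(\sigma^2j)|\prec\log n.$$
The constants depend on the law, and we use only three fixed laws.

**Increments.** For Brownian motion,
$$\sup_{s,t\le n}\frac{|B(t)-B(s)|}{\sqrt{1+|t-s|}}\prec\sqrt{\log n}.\tag{3}$$
The same holds for its running maximum, and for $\xi(0,\cdot)$ at integer times [1, Lemma 3.9].

**Excursions.** By [1, Lemma 3.10 and the proof of Lemma 4.4],
$$P(\rho_j\ge t)\le \frac j{\sqrt t},\qquad P(\xi(k,\rho_1)\ge r)=\frac1{2k}\Big(1-\frac1{2k}\Big)^{r-1}\quad(k,r\ge1).\tag{4}$$

**Bernstein's inequality.** Write $b(J)=\sum_{l\in J}b_l$. Suppose the $b_l\ge0$ are i.i.d. and
$$Eb_1=1,\qquad Eb_1^r\le r!\,\kappa^{r-1}\quad(r\ge2).\tag{5}$$
Then
$$P\big(|b(J)-|J||>2\sqrt{\kappa|J|x}+\kappa x\big)\le2e^{-x}.\tag{6}$$

## 3. Removing an independent time change

Let $b_1+\dots+b_j$ be a random walk with mean $j$, independent of $B$. Comparing $B(b_1+\dots+b_j)$ with $B(j)$ costs about $j^{1/4}$. We compare it instead with an orthogonal transform of $B$, built dyadically in the spirit of [6].

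**Lemma 5.** For each $j\ge1$ there is a family $\mathcal P_j$ of at most $C\log(2j)$ disjoint finite intervals of positive integers with the following property. Let $b_1,b_2,\ldots\ge0$ be deterministic and let $B$ be a Brownian motion. From $B$ and independent auxiliary randomness one can construct a Brownian motion $\widetilde B$ such that, for every $j$, the variable $B(b_1+\dots+b_j)-\widetilde B(j)$ is centered Gaussian with variance at most $C\mathcal H_j(b)$, where
$$\mathcal H_j(b)=\sum_{J\in\mathcal P_j}\big(\sqrt{b(J)}-\sqrt{|J|}\big)^2.$$

*Proof.* Split the positive integers into the blocks $\{1\},\{2\},\{3,4\},\{5,\dots,8\},\ldots$. Assume first that all $b_l>0$. For a dyadic subinterval $I$ of a block, with left and right halves $I_-,I_+$ when $|I|\ge2$, define
$$e_I^b=\frac{(\sqrt{b_l}\,1_I(l))_l}{\sqrt{b(I)}},\qquad h_I^b=\frac{\sqrt{b(I_+)}\,e^b_{I_-}-\sqrt{b(I_-)}\,e^b_{I_+}}{\sqrt{b(I)}}.$$
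For each block $E$, the vectors $e_E^b$ and $h_I^b$, $I\subseteq E$, form an orthonormal basis of $\mathbb R^E$. Let $O$ be the block-diagonal orthogonal matrix taking these bases to the corresponding bases for $b\equiv1$.

Write the successive increments of $B$ over the times $b_l$ as $\sqrt{b_l}\,g_l$, with $g_l$ i.i.d. standard normal. Give $\widetilde B$ the increments $(Og)_l$ over unit intervals, and interpolate with independent Brownian bridges. With $f^b=(\sqrt{b_l}\,1_{l\le j})_l$, we have
$$B(b_1+\dots+b_j)-\widetilde B(j)=\langle Of^b-f^1,Og\rangle.$$
The variance is therefore the sum of squared differences between the coefficients of $f^b$ and $f^1$ in their respective bases.

Each block $E'$ before the block $E$ containing $j$ contributes $(\sqrt{b(E')}-\sqrt{|E'|})^2$. Let $\{j\}=I_0\subset\dots\subset I_q=E$ be the dyadic chain above $j$, and put $J_0=I_0$ and $J_r=I_r\setminus I_{r-1}$. Let $\mathcal P_j$ consist of the earlier blocks and $J_0,\dots,J_q$. Set
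$$d_r=\big|\sqrt{b(J_r)}-\sqrt{|J_r|}\big|,\qquad d^2=\sum_rd_r^2.$$
Then
$$\epsilon_r:=\sum_{l\le r}\big|b(J_l)-|J_l|\big|\le2\sum_{l\le r}2^{l/2}d_l+d^2.$$

Within $E$, only $e_E^b$ and the $h_{I_r}^b$ can have nonzero coefficients. The coefficient of $h^b_{I_r}$ is $\sqrt{b(J_r)}\,\pi_r(b)$, where
$$\pi_r(b)=\frac{b(F_r)}{\sqrt{b(I_{r-1})b(I_r)}}\in[0,1].$$
Here $F_r=I_{r-1}\cap[1,j]$ if $I_{r-1}$ is the left half of $I_r$, and $F_r=I_{r-1}\setminus[1,j]$ otherwise. The three sets in this ratio are unions of sets $J_l$ with $l\le r$. Considering separately the cases $\epsilon_r\le2^{r-2}$ and $\epsilon_r>2^{r-2}$ gives
$$|\pi_r(b)-\pi_r(1)|\le C\min(1,2^{-r}\epsilon_r).$$
The two coefficients therefore differ by at most
$$d_r+C\sum_{l\le r}2^{(l-r)/2}d_l+C\min(2^{r/2},2^{-r/2}d^2).$$
The squares of these bounds sum to at most $Cd^2$, by Young's convolution inequality and $\sum_r\min(2^r,2^{-r}d^4)\le4d^2$.

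The coefficient of $e_E^b$ is $\sqrt{b(E)}$ times the ratio $b(E\cap[1,j])/b(E)\in[0,1]$. Since $|\sqrt{b(E)}-\sqrt{|E|}|\le d$, the same argument with $r=q$ bounds its contribution by $Cd^2$.

If some $b_l$ vanish, use auxiliary normal variables for the corresponding $g_l$. In each block, take a limit point of the matrices for $b+\epsilon$ as $\epsilon\downarrow0$. The bounds pass to the limit. ∎

We use the lemma only for strictly positive or integer-valued $b$. In both cases the construction is measurable in $b$.

**Lemma 6.** Under (5), $E\exp(c\mathcal H_j(b)/\kappa)\le(2j)^C$, with absolute constants $c,C$.

*Proof.* We have $(\sqrt u-\sqrt v)^2\le\min(|u-v|,(u-v)^2/v)$. So (6) gives
$$P\big((\sqrt{b(J)}-\sqrt{|J|})^2>9\kappa x\big)\le2e^{-x}.$$
The at most $C\log(2j)$ terms of $\mathcal H_j(b)$ are independent, and the claim follows. ∎

## 4. Proof of Theorem 1

As in [1], we use the branching description of local time and apply KMT at each level.

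Let $Z_k(j)$ be the number of steps $k\to k+1$ before $\rho_j$. Let $\zeta_{k,i}$ be the number of steps $k\to k+1$ between the $i$th step $k-1\to k$ and the next step $k\to k-1$. The variables $\zeta_{k,i}$, $k,i\ge1$, are i.i.d. with $P(\zeta_{k,i}=r)=2^{-r-1}$ for $r\ge0$, and they are independent of $Z_0$. With $U_k(m)=\sum_{i\le m}(\zeta_{k,i}-1)$,
$$Z_k(j)=Z_{k-1}(j)+U_k(Z_{k-1}(j)),\qquad \xi(k,\rho_j)=Z_{k-1}(j)+Z_k(j).\tag{7}$$

The variable $Z_{k-1}(1)$ is nonzero with probability $1/(2k)$, and is then geometric with mean $k$. Hence the i.i.d. sequence
$$b^{(k)}_l=2\big(Z_{k-1}(l)-Z_{k-1}(l-1)\big)$$
satisfies (5) with $\kappa=2k$.

Apply KMT independently to the simple random walk $j-2Z_0(j)$ and to each $U_k$. This gives Brownian motions $W^*,B_1,B_2,\ldots$ with
$$\max_{j\le n}|j-2Z_0(j)-W^*(j)|\prec\log n,\qquad\max_{m\le n}|U_k(m)-B_k(2m)|\prec\log n.\tag{8}$$

Let $\mathcal F_0=\sigma(Z_0,W^*)$. Inductively, $b^{(k)}$ is $\mathcal F_{k-1}$-measurable and $B_k$ is independent of $\mathcal F_{k-1}$. Apply Lemma 5 to them, conditionally on $\mathcal F_{k-1}$. Call the result $W_k$, and set $\mathcal F_k=\mathcal F_{k-1}\vee\sigma(U_k,B_k,W_k)$.

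Given $\mathcal F_{k-1}$, the process $W_k$ is a Brownian motion. Thus $W^*,W_1,W_2,\ldots$ are independent. Extend $W(k,\cdot)=\sum_{i\le k}W_i$ to a Brownian sheet using independent randomness.

Fix $j\le n$ and $k\le n^2$, and put $Y_i=B_i(2Z_{i-1}(j))-W_i(j)$. This variable is $\mathcal F_i$-measurable. Given $\mathcal F_{i-1}$, it is centered Gaussian with variance $v_i\le C\mathcal H_j(b^{(i)})$. For $V=\sum_{i\le k}v_i$, Jensen's inequality and Lemma 6 give
$$Ee^{cV/k^2}\le\frac1k\sum_{i\le k}Ee^{cv_i/k}\le(2n)^C.$$
Successive conditioning gives $E\exp\big(\pm k^{-1}\sum_{i\le k}Y_i-V/(2k^2)\big)=1$. Splitting according to whether $V>k^2x$, we obtain
$$P\Big(\Big|\sum_{i\le k}Y_i\Big|>kx\Big)\le(2n)^Ce^{-cx}+2e^{-x/2}.$$
Hence $\sum_{i\le k}Y_i\prec k\log n$.

By (6), $Z_{i-1}(n)\prec n^3$ for $i\le n^2$. So by (8), each $U_i(Z_{i-1}(j))-B_i(2Z_{i-1}(j))$ is $\prec\log n$. Summing in (7) yields
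$$Z_k(j)-Z_0(j)-W(k,j)\prec k\log n.\tag{9}$$
Now
$$\Delta(k,\rho_j)=(Z_k-Z_0)(j)+(Z_{k-1}-Z_0)(j)-(j-2Z_0(j)),$$
so (8) and (9) give
$$\Delta(k,\rho_j)-G(k,j)\prec k\log n.\tag{10}$$
For $\rho_j\le m<\rho_{j+1}$ we have $\xi(0,m)=j$ and, by (4),
$$0\le\Delta(k,m)-\Delta(k,\rho_j)\le\xi(k,\rho_{j+1})-\xi(k,\rho_j)\prec k\log n.\tag{11}$$
A union bound over $j\le n$ and $k\le n^2$ proves the theorem for these levels.

For $k>n^2$ and $m\le n$, we have $|\Delta(k,m)|\le n\le k$. Moreover,
$$\sum_{k>n^2}P\Big(\sup_{t\le n}|G(k,t)|>k\Big)\le\sum_{k>n^2}2e^{-k/(8n)}\le Cne^{-n/8}.$$
This completes the proof. ∎

## 5. Removing a time change that depends on the path

The next proposition is the main step towards an independent clock. It says that a Brownian motion which is delayed whenever it sets a new maximum stays within $O(\log n)$ of an ordinary Brownian motion.

**Proposition 7.** Let $A$ be a random nondecreasing $1$-Lipschitz function on $[0,\infty)$ with $A(0)=0$. It can be coupled with Brownian motions $B$ and $\widetilde B$, each separately independent of $A$, so that, with $M(t)=\max_{[0,t]}B$,
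$$\sup_{t\le n}\big|\widetilde B\big(t+A(M(t))\big)-B(t)\big|\prec\log n.$$
The constants do not depend on the law of $A$.

We construct a flow that preserves Gaussian measure and approximately performs the time change. Building such flows from antisymmetric matrices is a classical idea; compare the random rotations of Üstünel and Zakai [7]. The operator $Q$ below is a dyadic paraproduct.

*Proof.* We work conditionally on $A$, at first in finite dimension.

**Step 1: antisymmetric operators.** Let $L$ be a power of $2$ and let $\delta=1/L$. Let $H$ be the space of continuous functions on $[0,L]$ that vanish at $0$ and are linear between points of $\delta\mathbb Z$. Give it the inner product $\langle f,g\rangle=\int f'g'$, and extend its elements by constants to $\mathbb R$. The standard Gaussian measure $\mu$ on $H$ is the law of linearly interpolated Brownian motion.

Put $\nabla f(s)=(f(s+\delta)-f(s-\delta))/(2\delta)$. For $a,f\in H$, define $a\nabla f\in H$ by its values on the grid. If $u_i$ is the slope of $f$ on the $i$th grid cell, summation by parts gives
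$$\langle a\nabla f,f\rangle=\frac12\sum_{i\ge1}a(i\delta)(u_i^2-u_{i+1}^2)=\frac12\int a'(f')^2.$$

For dyadic $I\subseteq[0,L]$, let $\bar f_I$ be the mean of $f'$ on $I$. For $|I|\ge2\delta$, put
$$h_I=|I|^{-1/2}(1_{I_-}-1_{I_+}),\qquad s_I(t)=\int_0^th_I,\qquad f_I=\int f'h_I.$$
Define $Q(a,f)\in H$ by
$$Q(a,f)(t)=\frac{a(L)f(L)}{2L^2}\,t+\sum_{|I|\ge2\delta}\Big(\frac12\bar a_If_I+a_I\bar f_I\Big)s_I(t).$$
Replacing $|I|\bar a_I\bar f_I^2$ by the sum of the same expression over the two halves of $I$ adds $\bar a_If_I^2+2a_I\bar f_If_I$. Telescoping from $[0,L]$ down to the grid shows that $\langle Q(a,f),f\rangle=\frac12\int a'(f')^2$. Therefore
$$\Omega_af=Q(a,f)-a\nabla f$$
defines an antisymmetric operator on $H$, depending linearly on $a$.

**Step 2: the flow.** Let $\epsilon_1,\dots,\epsilon_L$ be i.i.d. with a smooth density supported in $[-1,1]$. For $x\in H$, let $\Lambda_x\in H$ be linear between integers, with
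$$\Lambda_x(j)=E_\epsilon\,A\big(\max(0,x(1)+\epsilon_1,\dots,x(j)+\epsilon_j)\big).$$
This is a smooth function of $(x(1),\dots,x(L))$, and it is $1$-Lipschitz for the supremum norm. So the derivatives $c_i=\partial\Lambda_x/\partial x(i)\in H$ satisfy $\sum_i|c_i(t)|\le1$ for every $t$. For integers $i<j$,
$$0\le\Lambda_x(j)-\Lambda_x(i)\le2+\operatorname{osc}_{[i,j]}x.\tag{12}$$

Let $\chi_i\in H$ be given by $\chi_i(t)=t\wedge i$, so that $x(i)=\langle x,\chi_i\rangle$. Define the smooth vector field
$$v(x)=\Omega_{\Lambda_x}x-\sum_{i=1}^L\Omega_{c_i}\chi_i.$$
In orthonormal coordinates, let $\Omega_{\alpha\beta}(x)$ be the matrix of $\Omega_{\Lambda_x}$ and let $\varrho$ be the density of $\mu$. Then
$$\varrho v_\alpha=-\sum_\beta\partial_\beta(\varrho\,\Omega_{\alpha\beta}).$$
Antisymmetry gives $\operatorname{div}(\varrho v)=0$. It also gives $|\langle v(x),x\rangle|\le C_L\|x\|$, because the $c_i$ are bounded. The flow of $v$ therefore exists for all times and preserves $\mu$, by Liouville's theorem.

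Let $X_0$ have law $\mu$ and let $\partial_\theta X_\theta=v(X_\theta)$. Every $X_\theta$ has law $\mu$. At grid points $s\le L$,
$$\partial_\theta X_\theta(s)=-\Lambda_{X_\theta}(s)\nabla X_\theta(s)+\mathcal E_{X_\theta}(s),\tag{13}$$
where
$$\mathcal E_x=Q(\Lambda_x,x)-\sum_iQ(c_i,\chi_i)+\sum_ic_i\nabla\chi_i.$$

**Step 3: the remainder.** Let $L\ge6n$. Put $\omega(I)=|I|^{-1/2}\operatorname{osc}_Ix$ and $w(I)=\min(1,6n/|I|)$, and define
$$\Gamma(x)=\max_J\sum_{I\supseteq J}w(I)\big(1+\omega(I)^2\big)\ge1.$$
Here $J$ ranges over the unit dyadic intervals in $[0,3n]$, and $I$ over dyadic subintervals of $[0,L]$. We claim that
$$\int e^{c\Gamma}\,d\mu\le n^C.\tag{14}$$

Fix $J$, with dyadic chain $J=I_0\subset I_1\subset\cdots$. Put $J_0=J$ and $J_l=I_l\setminus I_{l-1}$. Oscillation is subadditive, so by Cauchy–Schwarz,
$$\omega(I_r)^2\le C\sum_{l\le r}2^{(l-r)/2}\omega(J_l)^2.$$
The weights $w(I_r)$ are nonincreasing, and hence
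$$\sum_rw(I_r)\omega(I_r)^2\le C\sum_lw(I_l)\omega(J_l)^2.$$
The $\omega(J_l)$ are independent, with $Ee^{c\omega(J_l)^2}\le2$. By Jensen's inequality, $Ee^{cw\omega(J_l)^2}\le2^w$ for $0\le w\le1$. Since $\sum_lw(I_l)\le C\log n$, summing over the $3n$ choices of $J$ proves (14).

By (12) and the definitions, the following bounds hold on $[0,3n]$:
$$\operatorname{osc}_Jx+|\Lambda_x'(t)|+\big|\Lambda_x(t)-A(\max_{[0,t]}x)\big|\le C\sqrt{\Gamma(x)},\qquad 0\le\Lambda_x(t)\le C\sqrt{n\Gamma(x)}.\tag{15}$$
We claim that also
$$|\mathcal E_x(t)|\le C\Gamma(x),\qquad t\le3n.\tag{16}$$
Let $J$ be a unit dyadic interval containing $t$. The function $s_I$ is supported in $I$, and $0\le s_I(t)\le w(I)\sqrt{|I|}$. We bound the terms of $\mathcal E_x(t)$ as follows.

- In $Q(\Lambda_x,x)$, an interval $I\supsetneq J$ contributes at most $Cw(I)(1+\omega(I)^2)$, by (12).
- The function $\Lambda_x$ is linear on $J$. So the intervals $I\subseteq J$ together contribute half its slope times the difference between $x$ and its linear interpolation on $J$. This is at most $C(1+\omega(J)^2)$.
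- In $\sum_iQ(c_i,\chi_i)$, intervals $I\subseteq J$ contribute nothing, since $c_i$ and $\chi_i$ are linear on $J$. An interval $I\supsetneq J$ contributes at most $Cw(I)$. Indeed, $|\chi_i'|\le1$, while $\sum_i|c_i|\le1$ gives $\sum_i|\overline{(c_i)}_I|\le2/|I|$ and $\sum_i|(c_i)_I|\le4/\sqrt{|I|}$.
- The terms of $Q$ that are linear in $t$ obey the same bounds as the terms with $I=[0,L]$.
- Finally, $|\sum_ic_i\nabla\chi_i|\le1$.

This proves (16).

**Step 4: characteristics.** Solve
$$\partial_\theta\phi_\theta(t)=\Lambda_{X_\theta}(\phi_\theta(t)),\qquad\phi_0(t)=t.$$
Each $\phi_\theta$ is an increasing homeomorphism of $[0,\infty)$. Put $\bar\Gamma=\int_0^1\Gamma(X_\theta)\,d\theta$. Invariance of $\mu$, (14) and Jensen's inequality give
$$\bar\Gamma+\Gamma(X_0)+\Gamma(X_1)\prec\log n.$$
Fix $p$ and work on the event that this sum is at most $C_p\log n$. We may assume that $n$ is large. By (15), as long as a characteristic stays in $[0,3n]$, it has moved by at most $C\sqrt{n\bar\Gamma}<n$. Thus $\phi_\theta(t)\le2n$ for $t\le n$ and $0\le\theta\le1$.

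Fix a smooth $\psi\ge0$, supported in $[-1,1]$, with $\sum_{j\in\mathbb Z}\psi(\cdot+j)=1$. Fix $t\le n$, and abbreviate $\phi=\phi_\theta(t)$, $\Lambda=\Lambda_{X_\theta}$ and $\Psi(s)=\psi(s-\phi)$. With sums over $s\in\delta\mathbb Z$, we have $\delta\sum_s\Psi(s)=1$ and $\sum_s\Psi'(s)=0$.

Let $m(\theta)=\delta\sum_s\Psi(s)X_\theta(s)$. By (13) and summation by parts,
$$m'(\theta)=\delta\sum_s\Psi(s)\mathcal E_{X_\theta}(s)+\delta\sum_sX_\theta(s)q(s),$$
where
$$q=\nabla\big((\Lambda-\Lambda(\phi))\Psi\big)+\Lambda(\phi)(\nabla\Psi-\Psi').$$
The function $q$ has sum zero and is supported in $[\phi-2,\phi+2]$. By (15) and $\delta\le1/n$, it is bounded by $C\sqrt{\Gamma(X_\theta)}$. Since its sum is zero, we may replace $X_\theta(s)$ by $X_\theta(s)-X_\theta(\phi)$ in the last sum. Then (15) and (16) give
$$|m'(\theta)|\le C\Gamma(X_\theta).$$
Also $|m(\theta)-X_\theta(\phi)|\le C\Gamma(X_\theta)$. Consequently, for $0\le\theta\le1$,
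$$\sup_{t\le n}|X_\theta(\phi_\theta(t))-X_0(t)|\le C\big(\bar\Gamma+\Gamma(X_0)+\Gamma(X_\theta)\big).\tag{17}$$

Since $\phi_\theta$ is an increasing homeomorphism, the same bound holds for the difference between $\max_{[0,\phi_\theta(t)]}X_\theta$ and $\max_{[0,t]}X_0$. Insert this into the equation for $\phi$, using (15) and the Lipschitz property of $A$. Integration over $\theta$ gives
$$\sup_{t\le n}\big|\phi_1(t)-t-A(\max_{[0,t]}X_0)\big|\le C(\bar\Gamma+\Gamma(X_0)).$$
By (3), a time shift of order $\log n$ changes $X_1$ by $\prec\log n$. Together with (17) at $\theta=1$, this proves the asserted bound for the pair $(X_0,X_1)$, uniformly in $A$ and in $L\ge6n$.

**Step 5: the limit.** As $L\to\infty$, the laws of $(A,X_0,X_1)$ are tight in $C[0,\infty)^3$, because each marginal converges. In any limit $(A,B,\widetilde B)$, each of $B$ and $\widetilde B$ is a Brownian motion independent of $A$. The supremum in the proposition is a continuous function of the triple. By the portmanteau theorem, its tail bounds pass to the limit for every $n$. ∎

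## 6. Proof of Theorem 2

The independent clock will approximate the number of exits from $[0,K]$. The next lemma lets us express $G$ in terms of that clock.

**Lemma 8.** Let $X$ be a standard Brownian motion in $\mathbb R^d$ and let $e$ be a unit vector. One can couple $X$ with a standard Brownian motion $\widetilde X$ in $\mathbb R^d$ so that, for each unit vector $u$,
$$\sup_{t\le n}\Big|u\cdot\Big(\widetilde X\big((t+e\cdot X(t))_+\big)-X(t)\Big)\Big|\prec\log n.$$
The constants do not depend on $d$, $e$ or $u$.

*Proof.* Write $X=Ve+X^\perp$ and let $\sigma(r)=\inf\{t:t+V(t)=r\}$. The increments $b_l=\sigma(l)-\sigma(l-1)$ are i.i.d. inverse Gaussian. They have mean $1$, variance $1$ and an exponential moment, so they satisfy (5) with an absolute $\kappa$.

Apply KMT to $V(\sigma(r))=r-\sigma(r)$, independently of $X^\perp$, to obtain a Brownian motion $\widetilde V$. Conditionally on $(V,\widetilde V)$, apply Lemma 5 independently to each coordinate of $X^\perp$ in an orthonormal basis of $e^\perp$. The result $\widetilde X^\perp$ is a Brownian motion independent of $\widetilde V$. Put $\widetilde X=\widetilde Ve+\widetilde X^\perp$.

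For an integer $r\le2n$, the variable $u\cdot(X^\perp(\sigma(r))-\widetilde X^\perp(r))$ is conditionally centered Gaussian. Its variance is at most $C\mathcal H_r(b)$, which is $\prec\log n$ by Lemma 6. Hence
$$\max_{r\le2n}\big|u\cdot(X(\sigma(r))-\widetilde X(r))\big|\prec\log n.$$

For $t\le n$, take $r=\lfloor(t+V(t))_+\rfloor$. Then $\sigma(r)\le t$, and $r\le2n$ outside an event of probability at most $e^{-n/2}$. Since $-\inf_s(s+V(s))$ is exponentially distributed,
$$t-\sigma(r)+V(t)-V(\sigma(r))=t+V(t)-r\prec\log n,$$
uniformly in $t\le n$. By (3), this forces $t-\sigma(r)\prec\log n$. Applying (3) to $u\cdot X$ and $u\cdot\widetilde X$ finishes the proof. ∎

We now prove Theorem 2. Throughout, $n\ge K$, $1\le k\le K$ and $j\le n$.

**Step 1: inside and outside steps.** Let $\Sigma$ be the sequence of steps that $S$ takes from sites in $[0,K]$. List the remaining steps in order, reverse the sign of those taken from sites above $K$, and call the resulting walk $\widehat S$. Then $\widehat S$ is a simple random walk independent of $\Sigma$, and the pair $(\Sigma,\widehat S)$ determines $S$.

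Each sojourn outside $[0,K]$ ends exactly when $\widehat S$ sets a new maximum. If $\Theta(r)$ is the hitting time of $r$ by $\widehat S$, then
$$\rho_j=D(j)+\Theta(R(j)),\tag{18}$$
where
$$D(j)=\sum_{l=0}^K\xi(l,\rho_j),\qquad R(j)=j-Z_0(j)+Z_K(j).$$
Here $D$ counts inside steps and $R$ counts exits. The processes $D$, $R$ and $\Delta(k,\rho_\cdot)$ are functions of $\Sigma$ alone.

**Step 2: the Gaussian field.** Denote the processes constructed in Section 4 by $W^{*0},W_i^0,W^0,G^0$. By (9) and (10),
$$R(j)-j-W^0(K,j)\prec K\log n,\qquad\Delta(k,\rho_j)-G^0(k,j)\prec K\log n.\tag{19}$$
Apply Lemma 8 to
$$X(t)=K^{-1/2}(W^{*0},W^0_1,\dots,W^0_K)(Kt),\qquad e=K^{-1/2}(0,1,\dots,1).$$
Undo the scaling of $\widetilde X$, and complete its coordinates to a new pair $(W,W^*)$, with field $G$. The linear form defining $G(k,\cdot)$ has norm $\sqrt{4k-2}\le2\sqrt K$. Therefore
$$G\big(k,(j+W^0(K,j))_+\big)-G^0(k,j)\prec K\log n.$$
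By (3), a time shift of order $K\log n$ changes $G(k,\cdot)$ by $\prec K\log n$. Since $R(j)\ge0$, (19) now gives
$$\Delta(k,\rho_j)-G(k,R(j))\prec K\log n.\tag{20}$$

This statement concerns only the joint law of $(\Sigma,W,W^*)$. We keep that triple and construct $\widehat S$ afresh in Step 4.

**Step 3: a Lipschitz delay.** By (6), outside an event of probability $C_pn^{-p}$,
$$Z_l(j)-Z_l(i)\le\tfrac34(j-i)+C_p(l+1)\log n\qquad(0\le l\le K,\ i<j\le n).$$
On the same event, after enlarging $C_p$,
$$D(j)-D(i)\le3K(j-i)+C_pK^2\log n,\qquad R(j)-R(i)\ge\tfrac14(j-i)-C_p\log n.$$
Put $\lambda=12K$ and
$$A(x)=\inf_{i\ge0}\big\{D(i)+\lambda(x-R(i))_+\big\}.$$
This function is determined by $\Sigma$. It is nondecreasing and $\lambda$-Lipschitz, with $A(0)=0$. Use monotonicity of $D$ for $i\ge j$, and the preceding inequalities for $i<j$. This gives
$$0\le D(j)-A(R(j))\prec K^2\log n.\tag{21}$$

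**Step 4: the clock.** Apply Proposition 7 to $x\mapsto\lambda^{-2}A(\lambda x)$ and rescale. This gives a joint law of $(A,B,\widetilde B)$ with error $\prec K\log n$. Given $(\Sigma,W,W^*)$, sample $(B,\widetilde B)$ from its conditional law given $A$. Then sample $\widehat S$ from its conditional law given $B$ in the KMT coupling.

Each of $B$ and $\widetilde B$ is independent of $(\Sigma,W,W^*)$. This has two consequences.

- The walk $\widehat S$ is independent of $\Sigma$, so the walk $S$ assembled from them is a simple random walk.
- The process $\eta(t)=\max_{[0,t]}\widetilde B$ is a Brownian local time independent of $G$.

Taking running maxima in Proposition 7 gives
$$\sup_{t\le n}\big|\eta(t+A(M(t)))-M(t)\big|\prec K\log n.\tag{22}$$

Let $t_j=\Theta(R(j))\le\rho_n$. By (4), $P(\rho_n\ge n^{2p+2})\le n^{-p}$. We may therefore use KMT, (3) and (22) with a polynomial time horizon. KMT gives $M(t_j)-R(j)\prec\log n$. By (18) and (21),
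$$t_j+A(M(t_j))-\rho_j\prec K^2\log n.$$
Now (22), together with (3) for $\eta$, yields
$$\eta(\rho_j)-R(j)\prec K\log n.\tag{23}$$

By (6), $R(j+1)-R(j)\prec K\log n$. Since $\eta$ is nondecreasing,
$$\max_{m\le n}|\eta(m)-R(\xi(0,m))|\prec K\log n.$$
Together with (20), (11) and (3), this proves the first assertion of Theorem 2.

For the second assertion, (6) gives $R(j)-j\prec\sqrt{Kj\log n}+K\log n$, and (3) gives $\xi(0,n)\prec\sqrt{n\log n}$. Combining these with the last display completes the proof. ∎

**Corollary 9.** There is a coupling with $\max_{m\le n}|\xi(0,m)-\eta(m)|\prec\log n$. Consequently, Theorems 2 and 4 remain true with $\eta$ replaced by a copy of $\xi(0,\cdot)$ independent of $G$.

*Proof.* For the window $\{0\}$, (18) reads $\rho_j=j+\Theta(j)$. Step 4 with $A(x)=x$ gives the first claim. For the second, sample a new walk from its conditional law given $\eta$ in this coupling. It is independent of $G$. By (3), using its local time as the clock changes $G(k,\eta(m))$ by $\prec\sqrt k\log n$. ∎

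## 7. Proof of Theorem 3

Put $N=\lfloor n^{1/2-\varepsilon/4}\rfloor$. With probability tending to one, $\rho_N\le n$ and $\eta(n)\ge N$.

**The clock $\xi(0,\cdot)$.** By (4), an excursion visits $k$ at least $(\varepsilon/4)k\log n$ times with probability at least $n^{-\varepsilon/4}/(2k)$. Since $Nn^{-\varepsilon/4}/k\to\infty$, one of the first $N$ excursions does so with probability tending to one. Before that excursion ends, $\Delta(k,\cdot)$ rises by at least this amount while $G(k,\xi(0,\cdot))$ stays constant. The maximal error is therefore at least $(\varepsilon/8)k\log n$.

**An independent clock.** Let $\alpha=(\varepsilon/4)^{1/4}$, let $0<\beta<1$ be chosen below, and put
$$t=\beta^4k^2\log n,\qquad r=\alpha^2\beta^2k\log n,\qquad y=\alpha^3\beta k\log n.$$
Then $r^2/t=y^2/(kr)=\alpha^4\log n$. Let $T$ be the first passage process of $\eta$. The events
$$\big\{T(ir)-T((i-1)r)\le t,\quad G(k,ir)-G(k,(i-1)r)\le-y\big\},\qquad 1\le i\le N/r,$$
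are independent. For large $n$ and a standard normal variable $\mathcal N$, each has probability at least
$$P(\mathcal N>\alpha^2\sqrt{\log n})^2\ge n^{-\varepsilon/2}.$$
Since $n^{-\varepsilon/2}N/r\to\infty$, one of them occurs with probability tending to one.

By two applications of (3), rounding a time down to an integer changes $G(k,\eta(\cdot))$ by $\prec\sqrt k(\log n)^{3/4}$, which is $o(y)$. So with probability tending to one there are integers $m<m'\le n$, with $m'-m\le t+1$, between which $G(k,\eta(\cdot))$ falls by at least $(1-o(1))y$.

On the other hand, (3) shows that with probability tending to one, all such pairs satisfy
$$\Delta(k,m)-\Delta(k,m')\le\xi(0,m')-\xi(0,m)\le C\beta^2k\log n,$$
with $C$ absolute. Choose $\beta$ so small that the right side is at most $y/2$. Then the error at $m$ or at $m'$ is at least $y/5$. ∎

## 8. Proof of Theorem 4

Let $N_i=2^i$ and $K_i=\lceil N_i^\gamma\rceil$. Take independent couplings $(S^i,G^i,\eta^i)$ from Section 6, with windows $K_i$ and exit counts $R^i$. Define
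$$\alpha_i=\inf\{t:\eta^i(t)=N_i\},\qquad j_i=\min\{j:R^i(j)\ge N_i\},\qquad\beta_i=\rho^i_{j_i}.$$
Concatenate the walks $S^i$ on $[0,\beta_i]$, the increments of the $\eta^i$ on $[0,\alpha_i]$, and the time increments of the Gaussian processes on $[0,N_i]$. By the strong Markov property, the resulting $S$, $\eta$ and $G$ have the required laws. The families $(\eta^i)$ and $(G^i)$ are independent, so $\eta$ is independent of $G$.

Write $\lesssim$ for an almost sure bound up to a factor $O(i^C)$. We apply the earlier estimates with horizon $8^i$ to all blocks $l\le i$, and use Borel–Cantelli.

**Block lengths.** Eventually $j_i\le8N_i$, because $R^i$ counts every negative excursion. By (23) and the bound on the increments of $R^i$, eventually
$$|\eta^i(\beta_i)-N_i|<h_i:=CK_i\,i.$$
Thus both $\alpha_i$ and $\beta_i$ lie between the passage times of $\eta^i$ at $N_i-h_i$ and $N_i+h_i$.

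The time Brownian motion needs to climb a height $h$ exceeds $h^2i^3$ with probability at most $i^{-3/2}$. It is less than $h^2/i$ with probability at most $2e^{-i/2}$. Hence, eventually,
$$4^i/i\le\alpha_i\le4^ii^3,\qquad|\alpha_i-\beta_i|\lesssim K_i^2.$$
Since $\gamma<1$, it follows that $\beta_i/\alpha_i\to1$.

**Aligning the times.** Write $n=\beta_1+\dots+\beta_{i-1}+m$ with $0\le m<\beta_i$. Then $n\lesssim4^i\lesssim n$. Put
$$n'=\alpha_1+\dots+\alpha_{i-1}+\min(m,\alpha_i).$$
We have $|n-n'|\lesssim K_i^2$. By (3), uniformly in $k\le n$,
$$|\eta(n)-\eta(n')|\lesssim K_i,\qquad|G(k,\eta(n))-G(k,\eta(n'))|\lesssim\sqrt{kK_i}\le k+K_i.$$

**Summing over blocks.** By construction,
$$\Delta(k,n)-G(k,\eta(n'))=\sum_{l\le i}\big(\Delta^l(k,m_l)-G^l(k,u_l)\big),$$
where $(m_l,u_l)=(\beta_l,N_l)$ for $l<i$, and $(m_i,u_i)=(m,\min(\eta^i(m),N_i))$. In every case $|u_l-\eta^l(m_l)|\lesssim K_l$.

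If $k\le K_l$, the $l$th term is $\lesssim K_l$, by Theorem 2 and (3). If $k>K_l$, then $N_l\le k^{1/\gamma}$. In that case (6), (7) and (3) bound each of its two parts separately by
$$\lesssim\sqrt{kN_l}+k\le2k^{(1+\gamma)/(2\gamma)}.$$
There are $i=O(\log n)$ terms, and $K_i\lesssim n^{\gamma/2}$. This proves the first assertion.

Finally, the second bound of Theorem 2, with horizon $2\cdot4^ll^3$, gives $|\xi^l(0,m_l)-u_l|\lesssim\sqrt{K_lN_l}$. Summing over $l\le i$ yields
$$|\xi(0,n)-\eta(n)|\lesssim\sqrt{K_iN_i}\lesssim n^{(1+\gamma)/4}.\qquad∎$$
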